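\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Gbar}{\overline{G}}

\title{Tails of random sums of a heavy-tailed number of terms: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the tail of a random sum is asymptotically unchanged if each term is replaced by its mean. For a claim number independent of the claim sizes, we give an explicit criterion consisting of an insensitivity condition and a single-large-claim condition. It is always sufficient. It is also necessary if the claim number or the claim size has finite variance, if the claim size tail is regularly varying, or if the claim number tail is of consistent variation. A counterexample shows that finite variance cannot be replaced by any lower moment. For all claim size distributions with finite mean, the criterion characterizes the asymptotic coincidence of the two tail events. A second criterion, again requiring only a finite mean, is necessary and sufficient for the approximation to hold under every dependence between the claim number and the claim sizes.

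\medskip\noindent
\emph{Keywords:} Collective risk model; Compound distribution; Coupling; Heavy-tailed distributions; Random sum; Square-root insensitivity.
\end{abstract}

\section{Introduction}

The collective risk model describes a portfolio by a claim number $N$ and by independent and identically distributed (iid) nonnegative claim sizes $X_1,X_2,\ldots$ with mean $\mu$. The insurer pays $S_N=X_1+\cdots+X_N$. If $N$ is sufficiently heavy-tailed compared to the claim sizes, the law of large numbers suggests that
\begin{equation}\label{E:H}
\Pr[S_N>x]\sim\Pr[\mu N>x],\qquad x\to\infty.
\end{equation}
\citet{Schmidli} asked when this is true.

Many sufficient conditions are known. The regularly varying case goes back to \citet{Stam}; see also \citet{FGMS}. \citet{RS} proved \eqref{E:H} for claim numbers of consistent variation and for claim numbers in the Gumbel domain of attraction, in each case with and without independence between $N$ and $\{X_i\}$. Under independence and consistent variation, \citet[Theorem~1.2]{ALS} showed that $\E[N]<\infty$ and $\Pr[X_1>x]=o(\Pr[N>x])$ suffice; related results are due to \citet{DFK} and \citet{OC}. For lighter tails of $N$, the critical role of $\exp(-\sqrt x)$ was discovered by \citet{AKS} and \citet{FK}. \citet[Proposition~3]{JMZ} obtained \eqref{E:H} under independence when $\E[\exp(\gamma\sqrt{X_1})]<\infty$ for some $\gamma>0$ and $N$ is \emph{square-root insensitive}, that is,
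\begin{equation}\label{E:A1}
\Pr[N>x+\sqrt x]\sim\Pr[N>x].
\end{equation}
The most general conditions we know of are those of \citet{Mas}, who extends the theorems of Robert and Segers, of Ale\v{s}kevi\v{c}ien\.{e} et al.\ and of Jelenkovi\'c et al. These too are sufficient conditions.

This paper gives conditions that are necessary as well. Under independence, and if $X_1$ has finite nonzero variance, we show that \eqref{E:H} holds if and only if \eqref{E:A1} holds and
\begin{equation}\label{E:B1}
\sum_{n\le x-\sqrt x}n\Pr[N=n]\Pr[X_1>\mu(x-n)]=o(\Pr[N>x]).
\end{equation}
No regularity is required of either distribution. For infinite variance, $\sqrt x$ is replaced by a scale $K(x)$ computed from the claim size distribution. The resulting criterion is always equivalent to the following \emph{strong form} of \eqref{E:H}, which says that the two events, and not just their probabilities, nearly coincide (Theorem~\ref{T:strong}):
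\begin{equation}\label{E:S}
\Pr[S_N\le x<\mu N]+\Pr[\mu N\le x<S_N]=o(\Pr[\mu N>x]).
\end{equation}
It is equivalent to \eqref{E:H} itself under any one of several mild assumptions (Theorem~\ref{T:plain}). These cover both classes of claim numbers studied by \citet{RS}, whatever the claim size distribution. Some assumption is needed, because the two terms in \eqref{E:S} can cancel without being small (Theorem~\ref{T:counter}). We do not classify the pairs of distributions for which this happens. Finally, Theorem~\ref{T:dep} characterizes, without any restriction, the pairs of distributions for which \eqref{E:H} holds under every dependence structure.

Section~\ref{S:prelim} collects the tools. Sections~\ref{S:indep} and~\ref{S:dep} treat independence and arbitrary dependence. Section~\ref{S:disc} contains the counterexample and addresses a conjecture of \citet{DFK}. Section~\ref{S:appl} gives two applications.

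Throughout, $N$ is an unbounded nonnegative integer-valued random variable with distribution function $G$. The claim sizes have a nondegenerate distribution $F$ with finite mean and with variance $\sigma^2\le\infty$, and $X$ denotes a copy of $X_1$ independent of everything else. \emph{From now on the monetary unit is chosen so that $\mu=1$.} We write $\Fbar=1-F$, $\Gbar=1-G$, $\xi=X-1$, $\xi_i=X_i-1$, $W_n=S_n-n$ and $M_n=\max_{0\le k\le n}W_k$. Further, $\E[Y;A]$ is the expectation of $Y$ on the event $A$, and $C$ is a constant that may change from line to line. Unspecified limits are for $x\to\infty$ or $n\to\infty$.

\section{Preliminaries}\label{S:prelim}

\subsection{Consistent variation and domains of attraction}

We write $G\in\mathcal C$ (consistent variation) if $\lim_{y\uparrow1}\limsup_{x}\Gbar(xy)/\Gbar(x)=1$. In that case $\Gbar(x+o(x))\sim\Gbar(x)$, and by \citet[Proposition~2.2.1]{BGT} there are $C,\rho>0$ such that
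\begin{equation}\label{E:Potter}
\Gbar(y)\le C(x/y)^\rho\,\Gbar(x),\qquad 1\le y\le x.
\end{equation}
The distribution $G$ is in the Gumbel domain of attraction, with auxiliary function $a$, if $\Gbar(x+ya(x))/\Gbar(x)\to e^{-y}$ for all real $y$. Then all moments of $N$ are finite, and a positive function $h$ satisfies $\Gbar(x+h(x))\sim\Gbar(x)$ if and only if $h(x)=o(a(x))$.

\paragraph*{Example.} Our running example is the discretized Weibull variable $N=\lfloor Y\rfloor$, where $\Pr[Y>y]=\exp(-y^\beta)$ and $0<\beta<1$. Here $\Gbar(x)\sim\exp(-x^\beta)$ and $a(x)=x^{1-\beta}/\beta$.

\subsection{Fluctuations and large deviations}

Put $\kappa(\lambda)=\log\E[e^{-\lambda\xi}]$ for $\lambda\ge0$. This function is finite and strictly convex, with $\kappa(0)=\kappa'(0)=0$. For $x>0$, define $K(x)$ by
\[
x\,\kappa(1/K(x))=1.
\]
Then $K(x)$ increases to infinity and $K(x)/x$ decreases to zero. If $\sigma^2<\infty$, then $K(x)\sim\sigma\sqrt{x/2}$. The function $K$ is a variant of the $K$-function of \citet{Klass}, and $K(n)$ is of the order of $\E|W_n|$. We shall use
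\begin{equation}\label{E:phi}
\phi(s)=e^{-s}-1+s=s^2\int_0^1(1-w)e^{-ws}\,dw,\qquad \E[\phi(\lambda\xi)]=e^{\kappa(\lambda)}-1.
\end{equation}
The estimates in the next lemma are of a standard kind.

\begin{lem}\label{L:K}
There are constants $c_0\in(0,1/e]$, $c_1>0$ and $t_0\ge1$ such that the following hold for all large $x$.
\begin{enumerate}
\item[(a)] $\Pr[M_n>h]\le K(x)/h$ and $\Pr[W_n\le-h]\le K(x)/h$ for $n\le x$ and $h>0$.
\item[(b)] $x\Pr[\xi>tK(x)]\le2/\phi(t)$ for $t>0$. In particular, $x\Fbar(tK(x))=O(1)$ for each $t>0$.
\item[(c)] $\Pr[W_n\le-K(n)/2]\ge c_0$ for $n\ge x$.
\item[(d)] $\Pr[W_n>y-t_0K(x)]\ge c_1n\Fbar(y)$ for $1\le n\le x$ and $y\ge K(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K=K(x)$. Since $s^+\le e^{s-1}$, we have $\E[W_n^+]=\E[W_n^-]\le Ke^{n/x-1}\le K$. The inequalities of Doob and Markov give (a). Part (b) follows from Markov's inequality and $\E[\phi(\xi/K)]=e^{1/x}-1\le2/x$.

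For (c), let $V=e^{-W_n/K(n)}$, so that $\E[V]=e$. By \eqref{E:phi}, $\phi(2s)\le4e\phi(s)$ for $s\ge-1$, whence $\E[V^2]\le(1+8e/n)^n\le e^{8e}$. By the Cauchy--Schwarz inequality, $e-e^{1/2}\le e^{4e}\Pr[V>e^{1/2}]^{1/2}$.

For (d), part (b) gives $c_1>0$ such that $F(y)^{n-1}\ge2c_1$ in the stated range. Put $t_0=1+1/c_1$. For $i\le n$, consider the event that $X_i$ is the only one of the $n$ claims to exceed $y$ and that $W_n-\xi_i>1-t_0K$. These $n$ events are disjoint and imply $W_n>y-t_0K$. By (a), each has probability at least $\Fbar(y)\{2c_1-1/(t_0-1)\}=c_1\Fbar(y)$.
\end{proof}

\begin{lem}\label{L:ins}
Let $h$ be positive and nondecreasing. If $\Gbar(x+th(x))\sim\Gbar(x)$ for one $t>0$, then this holds for all $t>0$. If $h=K$, it then holds for all real $t$.
\end{lem}

\begin{proof}
For the first statement, iterate the map $x\mapsto x+th(x)$. For the second, note that $y=x-|t|K(x)$ satisfies $x\le y+2|t|K(y)$ for large $x$.
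\end{proof}

\subsection{Couplings}

Let $\Pi$ be the set of joint laws of $N$ and $\{X_i\}_{i\ge1}$ under which $N$ has distribution $G$ and the $X_i$ are iid with distribution $F$. Part (b) below is a form of the bound of \citet{Mak} and \citet{Ru}.

\begin{lem}\label{L:coupling}
\begin{enumerate}
\item[(a)] If the event $A$ is determined by $N$ and the event $B$ by $\{X_i\}$, then $\pi(A\cap B)=\min(\Pr[A],\Pr[B])$ for some $\pi\in\Pi$.
\item[(b)] For each $x>0$, some $\pi\in\Pi$ satisfies $\pi(S_N>x)\ge\inf_{n\ge0}\{\Gbar(n)+\Pr[S_n>x]\}$.
\item[(c)] Let $E_k$ be events and let $\pi_k\in\Pi$ satisfy $\pi_k(E_k)\ge m_k>0$, where $m_k\to0$. Then $\limsup_k\pi(E_k)/m_k\ge1$ for a single $\pi\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
A measure whose marginals are bounded above by the prescribed ones can be completed to an element of $\Pi$ by adding the normalized product of the two deficits. Applied to a multiple of the product measure on $A\cap B$, this gives (a).

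For (b), let $p\le1$ be the infimum and let $Z=\max\{n:S_n\le x\}$. Then $\{S_n>x\}=\{Z<n\}$. Realize $Z$ as the quantile transform of a uniform variable $U$, and draw $\{X_i\}$ from its conditional law given $Z$. Let $U'=p-U$ modulo $1$, and define $N$ by $\{N>n\}=\{U'<\Gbar(n)\}$. If $Z=n$ and $U<p$, then $U>\Pr[Z<n]\ge p-\Gbar(n)$, so that $N>Z$.

For (c), pass to a subsequence such that $\sum_{j>k}m_j=o(m_k)$. Let $\nu_k$ be the restriction of $\pi_k$ to $E_k$, scaled to have mass $m_k$. Its marginals have densities $f_k,f_k'\le1$ with respect to the laws of $N$ and $\{X_i\}$. Put $r_k=\sum_{j>k}f_j$, $r_k'=\sum_{j>k}f_j'$ and $\nu=\sum_k(1-r_k)^+(1-r_k')^+\nu_k$. Since $f_k(1-r_k)^+\le\min(r_{k-1},1)-\min(r_k,1)$, and likewise for $f_k'$, both marginal densities of $\nu$ are at most $1$. The $k$th term of $\nu$ has mass at least $m_k-2\sum_{j>k}m_j$. Now complete $\nu$.
\end{proof}

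\section{Main results: Independence}\label{S:indep}

In this section, $N$ is independent of $\{X_i\}$. For $s\ge0$, put
\[
J_s(x)=\sum_{s<n\le x-K(x)}n\Pr[N=n]\,\Fbar(x-n).
\]
The criterion consists of the two conditions
\begin{align}
\Gbar(x+K(x))&\sim\Gbar(x),\label{E:A}\\
J_0(x)&=o(\Gbar(x)).\label{E:B}
\end{align}
The first says that $N$ does not feel the ordinary fluctuations of the sum. The second says that it is negligibly rare for a single claim to make up for a small claim number.

The pair of conditions is unchanged if $K$ is replaced by a function of the same order. For \eqref{E:A} this is Lemma~\ref{L:ins}. Given \eqref{E:A}, the sum $J_0(x)$ changes by $o(\Gbar(x))$, by Lemma~\ref{L:K}(b). So for $\sigma^2<\infty$ the criterion reads \eqref{E:A1}--\eqref{E:B1}.

Sufficiency rests on the following inequality. Its proof restarts the random walk at a first passage time, as in the inequality of \citet{HJ}, and then bounds the restarted sum by the very quantity being estimated. Put
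\[
v(x)=\Pr[N+M_N>x],\qquad R(x)=\sup_{y\le x}\frac{v(y)}{\Gbar(y)},\qquad \eta(t)=\frac1t+\frac2{\phi(t)}.
\]
Note that $1\le R(x)<\infty$ and that $\eta(t)\to0$ as $t\to\infty$.

\begin{lem}\label{L:key}
Let $s\ge0$, $t\ge1$ and $h=tK(x)$. For all large $x$,
\[
\Pr[s<N\le x-h,\ N+M_N>x]\le R(x)\{\eta(t)\Gbar(x-2h)+J_s(x-h)\}.
\]
\end{lem}

\begin{proof}
Let $\tau=\inf\{k:W_k>h\}$ and $M_n^{(k)}=\max_{0\le j\le n}(W_{k+j}-W_k)$. On the event considered, $\tau=k$ for some $k\le N\le x$, and $M_N\le h+\xi_k+M_N^{(k)}$. The pair $(N,M_N^{(k)})$ is independent of $\xi_1,\ldots,\xi_k$ and is distributed as $(N,M_N)$. Distinguishing between $\xi_k\le h$ and $\xi_k>h$, we bound the probability by
\[
\Pr[\tau\le x]\,v(x-2h)+\sum_{1\le k\le x}\E[p_k(x-h-\xi);\,\xi>h],
\]
where $p_k(y)=\Pr[N\ge k,\,N>s,\,N+M_N>y]$. By Lemma~\ref{L:K}(a), the first term is at most $R(x)\Gbar(x-2h)/t$. For $y\le x$,
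\[
p_k(y)\le\min\{\Pr[N\ge k,\,N>s],\,R(x)\Gbar(y)\}\le R(x)\Pr[N\ge k,\,N>s,\,N>y],
\]
because tail events of $N$ are nested. With $x'=x-h$, the sum over $k$ is therefore at most
\[
R(x)\,\E[\min(N,x);\ N>s,\ \xi>h,\ N+\xi>x'].
\]
The part of this expectation where $N\le x'-K(x')$ is at most $J_s(x')$. The remaining part is at most $x\Pr[\xi>h]\Gbar(x-2h)$, and Lemma~\ref{L:K}(b) applies.
\end{proof}

\begin{thm}\label{T:strong}
If $N$ and $\{X_i\}$ are independent, the following are equivalent:
\begin{enumerate}
\item[(i)] the strong form \eqref{E:S} holds;
\item[(ii)] \eqref{E:H} and \eqref{E:A} hold;
\item[(iii)] \eqref{E:A} and \eqref{E:B} hold.
\end{enumerate}
\end{thm}

\begin{proof}
Write $K=K(x)$.

\emph{(i) implies (ii).} Clearly \eqref{E:S} implies \eqref{E:H}. If $x<n\le x+K/4$ and $W_n\le-K(n)/2$, then $S_n\le x-K/4$. By Lemma~\ref{L:K}(c),
\begin{equation}\label{E:loss}
\Pr[N>x,\ S_N\le x-K/4]\ge c_0\{\Gbar(x)-\Gbar(x+K/4)\}.
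\end{equation}
Hence \eqref{E:S} and Lemma~\ref{L:ins} give \eqref{E:A}.

\emph{(ii) implies (iii).} Fix $t>0$ and let $m=\lceil x+tK\rceil$. By Lemma~\ref{L:K}(a), $\Pr[S_m\le x]\le K(2x)/(tK)\le2/t$ for large $x$. Therefore
\[
\Pr[S_N\le x<N]\le\Gbar(x)-\Gbar(x+tK)+2\Gbar(x)/t.
\]
As $t$ is arbitrary, \eqref{E:A} alone implies
\begin{equation}\label{E:lower}
\Pr[S_N\le x<N]=o(\Gbar(x)).
\end{equation}
With \eqref{E:H}, it follows that $\Pr[N\le x<S_N]=o(\Gbar(x))$. Put $x'=x-t_0K$. Lemma~\ref{L:K}(d) with $y=x-n$ gives, for all $s\ge0$,
\begin{equation}\label{E:Jnec}
c_1J_s(x)\le\Pr[s<N\le x'<S_N]+\Gbar(x')-\Gbar(x).
\end{equation}
Since $\Gbar(x')\sim\Gbar(x)$, we obtain \eqref{E:B}.

\emph{(iii) implies (i).} By Lemma~\ref{L:key} with $s=0$ and by Lemma~\ref{L:ins}, for each fixed $t\ge1$,
\begin{equation}\label{E:boot}
v(x)/\Gbar(x)\le1+o(1)+R(x)\{\eta(t)+o(1)\}.
\end{equation}
Choose $t$ with $\eta(t)<1/2$. Then there is $x_0$ such that $R(x)\le\max\{R(x_0),\,2+R(x)/2\}$ for $x\ge x_0$. Since $R(x)$ is finite, $R$ is bounded. Letting $x\to\infty$ and then $t\to\infty$ in \eqref{E:boot} gives $v(x)\sim\Gbar(x)$. The event $\{N+M_N>x\}$ contains both $\{N>x\}$ and $\{S_N>x\}$. Hence $\Pr[N\le x<S_N]\le v(x)-\Gbar(x)=o(\Gbar(x))$, which together with \eqref{E:lower} is \eqref{E:S}.
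\end{proof}

\begin{thm}\label{T:plain}
Let $N$ and $\{X_i\}$ be independent, and assume any one of the following:
\begin{enumerate}
\item[(a)] $\E[X^2]<\infty$ or $\E[N^2]<\infty$;
\item[(b)] $\Fbar$ is regularly varying;
\item[(c)] $\limsup_xK(cx)/K(x)<c$ for some $c>1$;
\item[(d)] $G\in\mathcal C$.
\end{enumerate}
Then \eqref{E:H} holds if and only if \eqref{E:A} and \eqref{E:B} hold.
\end{thm}

\begin{proof}
By Theorem~\ref{T:strong}, it suffices to assume \eqref{E:H} and to derive \eqref{E:A}. In case (d), \eqref{E:A} is automatic because $K(x)=o(x)$.

\emph{A basic inequality.} Fix $T\ge1$ and put $K=K(x)$, $b=K(Tx)$ and $\psi(y)=e^{-(y-x)/b}$. We estimate
\[
D=\E[\psi(S_N)-\psi(N);\,N>x]
\]
in two ways. By the definition of $b$, $\E[\psi(S_n)]=\psi(n)e^{n/(Tx)}$. If $n=(1+w)x$ with $w>0$ and if $b\le x/2$, then
\[
\psi(n)(e^{n/(Tx)}-1)\le T^{-1}(1+w)e^{1+w}e^{-2w}\le e/T.
\]
So $D\le e\Gbar(x)/T$ for large $x$. On the other hand,
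\[
D=\frac1b\int_{-\infty}^\infty\psi(y)\{\Pr[N>x,\,S_N\le y]-\Pr[x<N\le y]\}\,dy.
\]
For $y<x$ the expression in braces is nonnegative, and for $x-K/4\le y<x$ it is bounded below by \eqref{E:loss}. For $y\ge x$ it equals
\[
\Gbar(y)-\Pr[S_N>y]+\Pr[N\le x,\,S_N>y],
\]
and $\Gbar(y)-\Pr[S_N>y]=o(\Gbar(x))$ uniformly in $y\ge x$, by \eqref{E:H}. Hence
\begin{multline}\label{E:basic}
\frac{c_0K}{4b}\{\Gbar(x)-\Gbar(x+K/4)\}+\frac1b\int_0^\infty e^{-w/b}\Pr[N\le x,\,S_N>x+w]\,dw\\
\le\{e/T+o(1)\}\Gbar(x).
\end{multline}

\emph{Case (c).} The first term in \eqref{E:basic} gives
\[
\limsup_x\Bigl\{1-\frac{\Gbar(x+K/4)}{\Gbar(x)}\Bigr\}\le\frac{4e}{c_0}\limsup_x\frac{K(Tx)}{TK(x)}.
\]
For $T=c^j$, the right-hand side tends to zero as $j\to\infty$. This proves \eqref{E:A}.

\emph{Case (a).} Since $\Pr[S_N>x]\ge\Pr[N\ge1]\Fbar(x)$, we have $\Fbar(x)=O(\Gbar(x))$. So $\sigma^2<\infty$ under either assumption, and (c) holds.

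\emph{Case (b).} We may assume $\sigma^2=\infty$, so that $\Fbar$ has index $-\alpha$ with $1\le\alpha\le2$. By \citet[Theorem~8.1.6]{BGT}, $\kappa$ is regularly varying at zero with index $\alpha$. Thus $K$ is regularly varying with index $1/\alpha$, and (c) holds if $\alpha>1$.

Let $\alpha=1$. The same theorem gives $\kappa(\lambda)\sim\lambda\ell(1/\lambda)$, where $\ell(y)=\E[X;X>y]$ is slowly varying. So $K\sim x\ell(K)$. For $1\le n\le x$, put $y=x-n+K$. Truncation at $y$ and Chebyshev's inequality give
\[
\Pr[S_n>x]\le n\Fbar(y)+\frac{n\E[X^2;X\le y]}{\{x-n+n\ell(y)\}^2}.
\]
For large $x$ we have $x-n+n\ell(y)\ge y/3$. This is clear if $x-n\ge K$, and otherwise $n\ell(y)\ge n\ell(2K)\sim K\ge y/2$. By Karamata's theorem, $\E[X^2;X\le y]\sim y^2\Fbar(y)$. Hence $\Pr[S_n>x]\le11n\Fbar(y)$. By Lemma~\ref{L:K}(d) and regular variation, for large $x$ and $0\le w\le TK$,
\[
\Pr[S_n>x+w]\ge c_1n\Fbar\bigl(y(t_0+w/K)\bigr)\ge\frac{c_1\Pr[S_n>x]}{12(t_0+w/K)}.
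\]
Insert this in the second term of \eqref{E:basic}, integrate over $0\le w\le b$, and use $TK\ge b\sim TK$. The result is
\[
\limsup_x\frac{\Pr[N\le x<S_N]}{\Gbar(x)}\le\frac{12e^2}{c_1\log(1+T/t_0)}.
\]
Let $T\to\infty$. With \eqref{E:H} we obtain \eqref{E:S}, and hence \eqref{E:A}.
\end{proof}

The first corollary sharpens Theorem~3.2 of \citet{RS} to an equivalence. For $\E[N]<\infty$, its ``if'' part is the theorem of \citet{ALS}.

\begin{cor}\label{C:CV}
Under independence and if $G\in\mathcal C$, \eqref{E:H} holds if and only if
\begin{equation}\label{E:CV}
\E[\min(N,x)]\,\Fbar(x)=o(\Gbar(x)).
\end{equation}
\end{cor}

\begin{proof}
The left-hand side of \eqref{E:CV} is at most $J_0(x)+x\Fbar(x)\Gbar(x-K(x))$, and $x\Fbar(x)\to0$. So \eqref{E:B} implies \eqref{E:CV}. Conversely, for $0<\eps<1$,
\[
J_0(x)\le\eps^{-1}\E[\min(N,\eps x)]\Fbar(\eps x)+x\Fbar(K(x))\{\Gbar((1-\eps)x)-\Gbar(x)\}.
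\]
The first term is $o(\Gbar(x))$ by \eqref{E:CV} and \eqref{E:Potter}. Divide by $\Gbar(x)$, use Lemma~\ref{L:K}(b), and let $x\to\infty$ and then $\eps\downarrow0$.
\end{proof}

The second corollary does the same for their Theorem~4.2. The ``if'' part of (b) is due to \citet{JMZ}.

\begin{cor}\label{C:Gumbel}
Assume independence.
\begin{enumerate}
\item[(a)] If $G$ is in the Gumbel domain of attraction, then \eqref{E:H} holds if and only if $\sigma^2<\infty$, $a(x)/\sqrt x\to\infty$ and \eqref{E:B1} holds.
\item[(b)] If $\E[e^{\gamma\sqrt X}]<\infty$ for some $\gamma>0$, then \eqref{E:H} holds if and only if \eqref{E:A1} does.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is case (a) of Theorem~\ref{T:plain}. For (b), we must show that \eqref{E:A1} implies \eqref{E:B1}. By \eqref{E:A1}, $\Gbar((z+1)^2)\sim\Gbar(z^2)$ as $z\to\infty$. Therefore $\Gbar(x-w)\le C\Gbar(x)e^{\gamma\sqrt w/2}$ for all $x,w\ge0$. The sum in \eqref{E:B1} is at most
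\[
x\E[\Gbar(x-X);X>\sqrt x]\le Cx\,e^{-\gamma x^{1/4}/2}\,\Gbar(x).\qedhere
\]
\end{proof}

\paragraph*{Example.} For the discretized Weibull variable and any $F$, \eqref{E:H} holds if and only if
\[
\beta<1/2\qquad\text{and}\qquad\Fbar(x)=o(\exp(-x^\beta)).
\]
Necessity follows from Corollary~\ref{C:Gumbel}(a), using the term $n=1$ in \eqref{E:B1}. For sufficiency, note that $n^\beta+(x-n)^\beta-x^\beta\ge(1-\beta)\min(n,x-n)^\beta$. Relative to $\Gbar(x)$, the terms $n\le x/2$ in \eqref{E:B1} contribute $o(1)\sum_nn^\beta e^{-(1-\beta)n^\beta}$, and the others contribute $O(x^2\exp\{-(1-\beta)x^{\beta/2}\})$.

\section{Main results: Arbitrary dependence}\label{S:dep}

Without independence, deviations of the sum whose probability is as small as $\Gbar(x)$ become relevant. For large $x$, put
\[
Q(x)=-\log\Gbar(x),\qquad H(x)=Q(x)\,K\bigl(x/Q(x)\bigr).
\]
Since $qK(x/q)$ is nondecreasing in both $x$ and $q$, the function $H$ is nondecreasing and $H\ge K$. If $\sigma^2<\infty$ and $Q(x)=o(x)$, then $H(x)\sim\sigma\sqrt{xQ(x)/2}$.

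In the next theorem, $H$ accounts for deviations produced by many small claims, \eqref{E:h2} for one large claim, and \eqref{E:h3} for $j$ large claims. For related two-sided estimates of the quantiles of a sum, see \citet{HM}.

\begin{thm}\label{T:dep}
The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{E:H} holds under every $\pi\in\Pi$;
\item[(ii)] \eqref{E:S} holds uniformly over $\pi\in\Pi$;
\item[(iii)] there are a constant $C$ and numbers $h(n)\ge H(n)$, defined for large integers $n$, such that
\begin{align}
\Gbar(n+h(n))&\sim\Gbar(n),\label{E:h1}\\
n\Fbar(h(n))&=o(\Gbar(n)),\label{E:h2}\\
n\Fbar(h(n)/j)&\le Cj\,\Gbar(n)^{1/j}\qquad\text{for all integers }1\le j\le Q(n).\label{E:h3}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i).

\emph{(i) implies (ii).} By Lemma~\ref{L:coupling}(b) and (c), there are integers $m=m(x)$ with
\[
\Gbar(m)+\Pr[S_m>x]\le\{1+o(1)\}\Gbar(x).
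\]
In particular $m\to\infty$. The event $\{N>m\}\cup\{S_m>x\}$ contains $\{S_N>x\}$; let $E(x)$ be the difference. By (i), $\pi(E(x))=o(\Gbar(x))$ for each $\pi$. By Lemma~\ref{L:coupling}(c), this is uniform in $\pi$.

Fix $n_0\ge1$ with $\Pr[N\le n_0]>0$. Since $E(x)$ contains $\{N\le n_0\}\cap\{S_{n_0}\le x<S_m\}$, Lemma~\ref{L:coupling}(a) gives $\Pr[S_{n_0}\le x<S_m]=o(\Gbar(x))$. For $m\ge2n_0$, this probability is at least $\Pr[S_{n_0}\le x]\Pr[S_{n_0}>x]$. It follows that $\Pr[S_m>x]=o(\Gbar(x))$, and then from (i) that $\Gbar(m)\sim\Gbar(x)$. The symmetric difference of $\{S_N>x\}$ and $\{N>m\}$ is contained in $E(x)\cup\{S_m>x\}$. This proves (ii).

\emph{(ii) implies (iii).} By Lemma~\ref{L:coupling}(a), uniformly in $n$,
\begin{align}
\min\{\Gbar(x)-\Gbar(n),\,\Pr[S_n\le x]\}&=o(\Gbar(x)),\qquad n>x,\label{E:r1}\\
\min\{\Gbar(n)-\Gbar(x),\,\Pr[S_n>x]\}&=o(\Gbar(x)),\qquad n\le x.\label{E:r2}
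\end{align}
Theorem~\ref{T:strong} gives \eqref{E:A}, so $\Gbar(x+1)\sim\Gbar(x)$ and $Q(x)=o(x)$.

Put $\delta=1/\log(1/c_0)\le1$, $j=\lfloor\delta Q(x)\rfloor$, $k=\lceil x/j+K(x/j)/4\rceil$ and $n=jk$. If each of $j$ consecutive blocks of $k$ claims has sum at most $k-K(k)/2$, then $S_n\le x$, provided $x$ is large. By Lemma~\ref{L:K}(c), $\Pr[S_n\le x]\ge c_0^j\ge\Gbar(x)$. Thus \eqref{E:r1} forces $\Gbar(n)\sim\Gbar(x)$. As $n-x\ge jK(x/j)/4\ge\delta H(x)/8$, Lemma~\ref{L:ins} yields
\begin{equation}\label{E:Hins}
\Gbar(x+tH(x))\sim\Gbar(x),\qquad t>0.
\end{equation}

Next, fix $0<\eps<1$, and for given $n$ let $x$ be the least integer with $\Gbar(x)\le(1-\eps)\Gbar(n)$. Then $\Gbar(x)\sim(1-\eps)\Gbar(n)$, and \eqref{E:r2} gives $\Pr[S_n>x]=o(\Gbar(n))$. Letting $\eps$ tend to zero slowly with $n$, we find $h_1(n)\ge0$ such that
\[
\Gbar(n+h_1(n))\sim\Gbar(n),\qquad\Pr[W_n>h_1(n)]=o(\Gbar(n)).
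\]
Put $h=h_1+2t_0H$. Then \eqref{E:h1} follows from \eqref{E:Hins} at the point $n+h_1(n)$, since $H$ is nondecreasing.

For $1\le j\le Q(n)$, split the first $n$ claims into $j$ blocks with lengths between $n/(2j)$ and $2n/j$. Note that $jK(2n/j)\le2H(n)$. Apply Lemma~\ref{L:K}(d) to each block, with $x=2n/j$ and $y=h(n)/j$. The centred sum of a block exceeds $h_1(n)/j$ with probability at least $c_1n\Fbar(h(n)/j)/(2j)$. Therefore
\[
\Bigl\{\frac{c_1n}{2j}\Fbar(h(n)/j)\Bigr\}^j\le\Pr[W_n>h_1(n)]=o(\Gbar(n)),
\]
which gives \eqref{E:h2} and \eqref{E:h3}.

\emph{(iii) implies (ii).} The conditions in (iii) remain true if $h(n)$ is replaced by $\min_{m\ge n}h(m)$, so we may take $h$ nondecreasing. By Lemma~\ref{L:ins}, $\Gbar(n+th(n))\sim\Gbar(n)$ for all $t>0$. In particular $\Gbar(n+1)\sim\Gbar(n)$, $Q(n)=o(n)$ and $H(n)=o(n)$. Below, $h$, $H$ and $Q$ are evaluated at $n$ unless indicated otherwise.

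For large $x$, put $n=\lfloor x\rfloor$ and $m=\lceil x+4H\rceil\le2n$. Chernoff's bound with parameter $1/K(n/Q)$ gives $\Pr[S_m\le x]\le\exp(mQ/n-4Q)\le\Gbar(x)^2$. Hence, for all $\pi$,
\[
\pi(S_N\le x<N)\le\Gbar(x)-\Gbar(m)+\Pr[S_m\le x]=o(\Gbar(x)).
\]

For the other term in \eqref{E:S}, let $n$ be large and put $\lambda=Q/(2h)\le1/K(n/Q)\le1$. Since $\E[\xi;\xi\le h]\le0$,
\[
\E[e^{\lambda\xi};\xi\le h]\le1+\E[\phi(-\lambda\xi);\xi\le h].
\]
Let $I=\lfloor\log_2Q\rfloor$. On $\{\xi\le h/2^I\}$ we have $|\lambda\xi|\le1$, and so $\phi(-\lambda\xi)\le e^2\phi(\lambda\xi)$ by \eqref{E:phi}. This event contributes at most $e^2(e^{Q/n}-1)\le2e^2Q/n$ to the last expectation. For $1\le i\le I$, the event $\{h/2^i<\xi\le h/2^{i-1}\}$ contributes at most $e^{Q/2^i}\Fbar(h/2^i)\le C2^i/n$, by \eqref{E:h3}. Summing and applying Chernoff's bound, we get
\[
\Pr[W_n>th]\le n\Fbar(h)+\exp\{(2e^2+2C)Q-tQ/2\}.
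\]
For $t=4e^2+4C+4$, the right-hand side is $o(\Gbar(n))$ by \eqref{E:h2}.

Given $x$, let $m$ now be the largest integer with $m+th(m)\le x$. Then $\Gbar(m)\ge\Gbar(x)\ge\Gbar(m+1+th(m+1))\sim\Gbar(m)$. Hence, for all $\pi$,
\[
\pi(N\le x<S_N)\le\Gbar(m)-\Gbar(x)+\Pr[S_m>x]=o(\Gbar(x)).\qedhere
\]
\end{proof}

Part (a) of the next corollary removes the moment condition from Theorem~3.1 of \citet{RS}, a condition that had been relaxed in Theorem~3.2 of \citet{Mas}, and adds a converse. Part (b) identifies the exact condition behind their requirements $a(x)/x^{2/3}\to\infty$ and $\Gbar(x+x^{2/3})\sim\Gbar(x)$, respectively.

\begin{cor}\label{C:dep}
\begin{enumerate}
\item[(a)] If $G\in\mathcal C$ and $x\Fbar(x)=o(\Gbar(x))$, then \eqref{E:H} holds under every $\pi\in\Pi$. For $G\in\mathcal C$ with $\limsup_x\Gbar(cx)/\Gbar(x)<1$ for some $c>1$, the condition $x\Fbar(x)=o(\Gbar(x))$ is also necessary.
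\item[(b)] If $\E[e^{\gamma\sqrt X}]<\infty$ for some $\gamma>0$, then \eqref{E:H} holds under every $\pi\in\Pi$ if and only if
\begin{equation}\label{E:sqrtQ}
\Gbar\bigl(x+\sqrt{xQ(x)}\bigr)\sim\Gbar(x).
\end{equation}
In the Gumbel domain of attraction, this means $a(x)/\sqrt{xQ(x)}\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By \eqref{E:Potter}, $Q(n)=O(\log n)$, so $H(n)=o(n)$. For fixed $0<\eps<1$ and uniformly in $1\le j\le Q(n)$,
\[
n\Fbar(\eps n/j)=o\bigl(j\Gbar(\eps n/j)\bigr)=o\bigl(j^{1+\rho}\Gbar(n)\bigr)=o\bigl(j\Gbar(n)^{1/j}\bigr).
\]
The last step uses $Q^\rho e^{-Q/2}\to0$ for $j\ge2$. Take $h(n)=\eps_nn$ with $\eps_n\to0$ slowly enough. For the converse, \eqref{E:h1} forces $h(n)\le cn$ eventually. Then \eqref{E:h2} and \eqref{E:Potter} give the claim.

(b) Necessity follows from \eqref{E:Hins}. Assume \eqref{E:sqrtQ}, so that $Q(x)=o(x)$. Along the sequence $x_{k+1}=x_k+\sqrt{x_kQ(x_k)}$, the increments of $Q^{3/2}$ are $o(\sqrt{Q(x_k)})$, while those of $\sqrt x$ are asymptotic to $\sqrt{Q(x_k)}/2$. Hence $Q(x)=o(x^{1/3})$. Take $h=H$, which satisfies \eqref{E:h1} by Lemma~\ref{L:ins}. For $j\le Q=Q(n)$, the quantity $\sqrt{h(n)/j}$ is at least a positive constant times
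\[
\max\{(n/Q^3)^{1/4}Q/j,\ (n/Q)^{1/4}\}.
\]
By Markov's inequality, $n\Fbar(h(n)/j)\le\Gbar(n)^{2/j}$ for large $n$. This gives \eqref{E:h2} and \eqref{E:h3}.
\end{proof}

\paragraph*{Example.} For the discretized Weibull variable and any $F$, \eqref{E:H} holds under every $\pi\in\Pi$ if and only if
\[
\beta<1/3\qquad\text{and}\qquad-y^{-\theta}\log\Fbar(y)\to\infty,\quad\text{where }\theta=\beta/(1-\beta).
\]
Indeed, \eqref{E:h1} means $h(n)=o(n^{1-\beta})$, and then \eqref{E:h2} gives the second condition. So $\sigma^2<\infty$, and $H(n)=o(n^{1-\beta})$ gives $\beta<1/3$. Conversely, for fixed $\eps>0$, large $n$ and $j\le Q=Q(n)$, the two conditions imply
\[
-\log\Fbar(\eps n^{1-\beta}/j)\ge3Q/j^\theta\ge2Q/j+\log n.
\]
Take $h(n)=\eps_nn^{1-\beta}$ with $\eps_n\to0$ slowly enough. In particular, the exponent $1/3$ found by \citet{RS} cannot be improved for any nondegenerate claim size distribution.

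\section{Discussion}\label{S:disc}

It is natural to ask whether Theorem~\ref{T:plain} holds with none of the assumptions (a)--(d). It does not, and the second moment in (a) is the exact threshold.

\begin{thm}\label{T:counter}
For every $1<r<2$ there are independent $N$ and $\{X_i\}$ with $\E[N^r]+\E[X^r]<\infty$ such that \eqref{E:H} holds while both \eqref{E:A} and \eqref{E:B} fail.
\end{thm}

The idea is that very rare claims carry part of the mean, so that a typical sum falls short of its expectation. The resulting loss of tail probability is then restored by claims of a second type.

\begin{proof}
\emph{Construction.} Choose, in this order,
\[
r<\beta<2,\qquad\max(1,2\beta-2)<\theta<\beta,\qquad\max\{r,1+(\beta-1)/\theta\}<\alpha<\beta.
\]
Let $z_1$ be large, and put $z_{k+1}=e^{z_k}$, $y_k=z_k^\theta$ and $d_k=y_kz_k^{1-\beta}$. Note that $d_k\to\infty$ and $kd_k=o(y_k)$. Let
\[
L_k(x)=\min\{k,(y_k-x)^+/d_k\},\qquad U_k(x)=\min\{1,(y_k-x)^+/d_k\}.
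\]
Define $G$ by $\Gbar(0)=1$ and $\Gbar(n)=\min\{1,\,n^{-\alpha}+\sum_ky_k^{-\alpha}L_k(n)\}$ for integers $n\ge1$. For each $k$, let $X$ equal $z_k$ with probability $z_k^{-\beta}$, and let it be uniform on $[y_k-d_k,y_k]$ with probability $y_k^{-\alpha}/\E[N]$. With the remaining probability, let $X$ equal the constant that makes $\E[X]=1$; this constant is close to $1$ if $z_1$ is large. Both $r$th moments are finite, and
\begin{equation}\label{E:cF}
\E[N]\Fbar(x)=\sum_ky_k^{-\alpha}U_k(x)+O(x^{-\beta}).
\end{equation}
In particular, $\Fbar(x)=O(x^{-\alpha})$, and $\Fbar(x-w)-\Fbar(x)=o(x^{-\alpha})$ for fixed $w$.

\emph{Small claim numbers.} For fixed $n$ and $w$,
\[
n\Fbar(x)-n^2\Fbar(x)^2\le\Pr[S_n>x]\le n\Fbar(x-nw)+n^2\Fbar(x/n)\Fbar(w).
\]
As $w$ is arbitrary, $\Pr[S_n>x]=n\Fbar(x)+o(x^{-\alpha})$. We now use Lemma~2.3 of \citet{Tang}: if $\E[X^r]<\infty$ for some $r>1$, then for all $\eps,q>0$ there are $c,C>0$ such that $\Pr[W_n>y]\le n\Fbar(cy)+Cy^{-q}$ whenever $y\ge\eps n$. It gives $\Pr[S_n>x]\le Cnx^{-\alpha}$ for $1\le n\le(1-\eps)x$. By dominated convergence, for each $0<\eps\le1/2$,
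\begin{equation}\label{E:small}
\Pr[N\le(1-\eps)x,\ S_N>x]=\E[N]\Fbar(x)+o(x^{-\alpha}).
\end{equation}

\emph{The range $2y_{k-1}<x<y_k/2$.} Uniformly in $x/2\le y\le3x/2$, we have $\Gbar(y)\sim y^{-\alpha}+ky_k^{-\alpha}$. By \eqref{E:cF}, the probability in \eqref{E:small} is $y_k^{-\alpha}+o(x^{-\alpha})=o(\Gbar(x))$. By the law of large numbers, $\Pr[N>(1-\eps)x,\,S_N>x]$ lies between $\{1+o(1)\}\Gbar((1+\eps)x)$ and $\Gbar((1-\eps)x)$. Letting $\eps\downarrow0$ gives \eqref{E:H} in this range.

\emph{The range $y_k/2\le x\le2y_k$.} Uniformly in $y_k/4\le y\le3y_k$,
\begin{equation}\label{E:cG}
\Gbar(y)=y^{-\alpha}+y_k^{-\alpha}\{L_k(y)+o(1)\}.
\end{equation}
Let $n\le3y_k$, and let $\delta>0$ be small. Since $\theta<\beta$ and $\alpha>1$, the probability that one of $n$ claims exceeds $y_{k-1}$ is $O(z_k^{-2\delta})$. Since $\theta(\alpha-1)>\beta-1$, we have $\E[X;X>y_{k-1}]=(d_k/y_k)\{1+O(z_k^{-2\delta})\}$. Moreover, $y_{k-1}=(\log z_k)^\theta$, and $y_k/d_k^2=z_k^{2\beta-2-\theta}$ is a negative power of $z_k$. Chebyshev's inequality for the claims truncated at $y_{k-1}$ therefore gives, uniformly in $n\le3y_k$,
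\[
\Pr\bigl[|S_n-n(1-d_k/y_k)|>d_kz_k^{-\delta}\bigr]=O(z_k^{-\delta}).
\]
Put $x^*=x/(1-d_k/y_k)$. We obtain integers $n_\pm=x^*+o(d_k)$ with $\Pr[S_{n_-}>x]+\Pr[S_{n_+}\le x]=O(z_k^{-\delta})$. Now $\Gbar(x/2)=O(ky_k^{-\alpha})$, $kz_k^{-\delta}\to0$, and $L_k$ has Lipschitz constant $1/d_k$. Hence, by \eqref{E:cG},
\[
\Pr[N>x/2,\ S_N>x]=x^{-\alpha}+y_k^{-\alpha}\{L_k(x^*)+o(1)\}.
\]
If $|x-y_k|\le(k+1)d_k$, then $x^*=x+d_k+o(d_k)$; otherwise $L_k(x^*)=L_k(x+d_k)$. Adding \eqref{E:small} with $\eps=1/2$, we find
\[
\Pr[S_N>x]=x^{-\alpha}+y_k^{-\alpha}\{L_k(x+d_k)+U_k(x)+o(1)\}.
\]
For $x\ge y_k-kd_k$, the sum $L_k(x+d_k)+U_k(x)$ equals $L_k(x)$. For smaller $x$ it lies in $[k,k+1]$, while $L_k(x)=k$. Comparison with \eqref{E:cG} proves \eqref{E:H}.

\emph{Failure of the criterion.} At $x=y_k-d_k$ we have $\Gbar(x)\sim2y_k^{-\alpha}$ and $\E[N]\Fbar(x)\ge y_k^{-\alpha}$. Any fixed term of $J_0(x)$ with $\Pr[N=n]>0$ shows that \eqref{E:B} fails. By Theorem~\ref{T:strong}, so does \eqref{E:A}.
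\end{proof}

Lemma~\ref{L:key} also applies when the two tails are comparable. For $G\in\mathcal C$, $F$ in the subexponential subclass $\mathcal S^*$ and $\Fbar(x)=O(\Gbar(x))$, \citet[Section~5]{DFK} proved that
\begin{equation}\label{E:DFK}
\Pr[S_N>x]\sim\E[N]\Fbar(x)+\Gbar(x).
\end{equation}
They conjectured that consistent variation can be weakened to \eqref{E:A1} when $\sigma^2<\infty$, probably under some further regularity assumption. For nonnegative claims of unit mean, the exact assumption is as follows.

\begin{thm}\label{T:DFK}
Let $N$ and $\{X_i\}$ be independent. Assume that $\E[N]<\infty$, that $F$ is subexponential, that $\Fbar(x)=O(\Gbar(x))$, and that \eqref{E:A} holds. Then \eqref{E:DFK} holds if and only if
\begin{equation}\label{E:Js}
\lim_{s\to\infty}\limsup_{x\to\infty}J_s(x)/\Gbar(x)=0.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{E:lower} and subexponentiality, for each fixed integer $s$,
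\[
\Pr[S_N>x]=\Gbar(x)+\E[N;N\le s]\Fbar(x)+\Pr[s<N\le x<S_N]+o(\Gbar(x)).
\]
So \eqref{E:DFK} is equivalent to $\lim_s\limsup_x\Pr[s<N\le x<S_N]/\Gbar(x)=0$. By \eqref{E:Jnec}, this implies \eqref{E:Js}.

Conversely, assume \eqref{E:Js}. We have $\Pr[N\le s,\,N+M_N>x]\le\Pr[S_s>x-s]=O(\Gbar(x))$. With $s$ and $t$ large and fixed, Lemma~\ref{L:key} gives $v(x)/\Gbar(x)\le C+R(x)/2$ for large $x$. As before, $R$ is bounded. By Lemma~\ref{L:key} again, for all $s$ and $t\ge1$,
\[
\limsup_x\frac{\Pr[s<N\le x<S_N]}{\Gbar(x)}\le\Bigl(\sup_xR(x)\Bigr)\Bigl\{\eta(t)+\limsup_x\frac{J_s(x)}{\Gbar(x)}\Bigr\}.
\]
Let $s,t\to\infty$.
\end{proof}

\paragraph*{Example.} Condition \eqref{E:Js} is not automatic. Let $F$ be a Pareto distribution with index $3$. Let $x_1$ be large and $x_{k+1}=x_k^2$. On the integers, let $Q$ increase linearly from $\frac54\log x_k$ to $\frac52\log x_k$ over $[x_k-x_k^{2/3},x_k]$, and let it be constant between these intervals. Then \eqref{E:A1} holds, $\E[N]<\infty$ and $\Fbar(x)=o(\Gbar(x))$. The terms with $x_k^{2/3}/2\le x_k-n\le x_k^{2/3}$ show that $J_s(x_k)$ is at least of order $x_k\cdot x_k^{-5/4}\cdot x_k^{-2}=x_k^{-9/4}$, whereas $\Gbar(x_k)\sim x_k^{-5/2}$. So \eqref{E:DFK} and \eqref{E:H} both fail, although $N$ is square-root insensitive and has a heavier tail than the claim sizes.

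\section{Applications}\label{S:appl}

\paragraph*{Earthquake insurance.} In the earthquake model of \citet[Section~6]{RS}, the claim number has a regularly varying tail with index $-\alpha$ close to $-1$, and the strength of the earthquake may influence both the number and the sizes of the claims. Suppose that $\Gbar$ and $\Fbar$ are asymptotically proportional to $x^{-\alpha}$ and $x^{-\gamma}$, with $\gamma>1$. Under independence, Corollary~\ref{C:CV} shows that \eqref{E:H} holds if and only if $\gamma>\alpha$. If the claims are iid but their dependence on $N$ is unknown, Corollary~\ref{C:dep} shows that \eqref{E:H} is guaranteed if and only if $\gamma>\alpha+1$. Dependence uncertainty thus costs exactly one moment of the claim size.

\paragraph*{Waiting times.} A customer who finds $N$ others in a first-come first-served queue with one exponential server of unit rate spends a time $S_{N+1}$ in the system, where the service times are independent of $N$. By Corollary~\ref{C:Gumbel}(b), this time is tail equivalent to $N+1$ if and only if the queue length $N$ is square-root insensitive.

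\end{document}
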